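\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\title{A Parity Argument for\\ the Invariance of Fedosov Star Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Cinf}{\mathcal C^\infty(M)}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\inu}{\tfrac{1}{\nu}}
\renewcommand{\d}{\mathrm d}
\renewcommand{\labelenumi}{\roman{enumi}.)}
\newenvironment{PROOF}{\par\noindent{\sc Proof:}}
  {\hspace*{\fill}$\square$\par\medskip}
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{PROPOSITION}[LEMMA]{Proposition}
\newtheorem{THEOREM}[LEMMA]{Theorem}
\newtheorem{DEDUCTION}[LEMMA]{Deduction}
\newtheorem{EXAMPLE}[LEMMA]{Example}
\newtheorem{REMARK}[LEMMA]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Let $*$ be the Fedosov star product built from a symplectic connection
$\nabla$, a formal series $\Omega$ of closed two-forms and a
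normalization $s$. A theorem of M\"uller-Bahns and Neumaier states that
a symplectic vector field is a derivation of $*$ if and only if it
preserves $\nabla$, $\Omega$ and $s$. We show by an example that this
is false as stated: $s$ need not be preserved. The statement is true
when $s$ has only terms of odd symmetric degree, and every $s$ can be
replaced by such a normalization without changing $\nabla$, $\Omega$ or
$*$. This gives a correct criterion for the same class of star
products. The proof is a short comparison of lowest order terms in one
fibre of the Weyl bundle. We also confirm the known criteria for
quantum Hamiltonians and quantum momentum mappings for all $s$.
\end{abstract}

\tableofcontents

\section{Introduction}

Symmetries have been part of deformation quantization \cite{BFFLS}
since its early days. Invariant star products were studied by Arnal,
Cortet, Molin and Pinczon \cite{ACMP}, and quantum momentum mappings by
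Xu \cite{Xu}. For the star products of Fedosov \cite{Fed94,Fed96} on a
symplectic manifold $(M,\omega)$ one would like to read off the
symmetries from the data $(\nabla,\Omega,s)$ of the construction. The
main theorem of M\"uller-Bahns and Neumaier \cite[Thm.~3.8]{MN} asserts
the following for a symplectic vector field $X$ and a normalization $s$
of total degree at least $4$ without terms of symmetric degree $0$ or
$1$:
\begin{equation}\label{Claim}
\Lie_X\text{ is a derivation of }*
\quad\Longleftrightarrow\quad
\Lie_X\nabla=0,\quad \Lie_X\Omega=0,\quad \Lie_Xs=0 .
\end{equation}
Their argument goes through a description of all derivations of $*$
(revisited recently by Gao \cite{Gao}), the deformed Cartan formula of
\cite{Neu} and several curvature identities. For $s=0$ the equivalence
is also recorded by Gutt and Rawnsley \cite[Lemma~6.1]{GR}. They obtain
it from two separate results: $\nabla$ can be recovered from the second
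cochain of $*$, and $\Omega$ can be recovered by the work of Bertelson,
Cahen and Gutt \cite{BCG}.

Our aim is a simpler proof. However, \emph{(\ref{Claim}) cannot be
proved in the stated generality, because it is false.} On the flat
plane with $\Omega=0$, the normalization
$s=\frac15(y^1)^5-x^1(y^1)^4$ produces exactly the Moyal product. This
product is translation invariant and $s$ is not (Example \ref{Ex}). We
know of no earlier correction. In Theorem \ref{Main} we prove the
following instead.
\begin{itemize}
\item The implication ``$\Leftarrow$'' and the necessity of
$\Lie_X\nabla=0$ and $\Lie_X\Omega=0$ hold for all $s$.
\item If $\Lie_X$ is a derivation, then $\Lie_Xs=0$ holds exactly when
the part of $s$ of even symmetric degree is invariant. So (\ref{Claim})
is true for all odd $s$, including $s=0$.
\item For all $s$, (\ref{Claim}) becomes true when $s$ is replaced by a
recursively defined odd normalization $s^\natural$, which yields the
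same star product.
\end{itemize}

The idea is to look at the failure of $\Lie_X$ to commute with the
Fedosov-Taylor series. In lowest order this failure is the commutator
with a polynomial $h$ on a tangent space. The derivation property
forces $h$ to be even and the normalization forces it to be odd, so it
vanishes. This treats $\nabla$, $\Omega$ and $s$ at once. It needs no
classification of derivations, no Cartan formula, no formula for
$\Lie_X\nabla$ in terms of curvature and no computation of higher
cochains of $*$. The only result we quote is Fedosov's construction
itself.

Several ingredients are borrowed. Lemma \ref{TraceLem} is the known
supertrace property of the Weyl algebra (see Pinczon and Ushirobira
\cite{PU}), and the gauge transformations in Proposition
\ref{GaugeProp} are Fedosov's. Lemma \ref{bLem}, the proof of
``$\Leftarrow$'' and the idea of applying $\delta^{-1}$ to $\Lie_Xr$
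occur in \cite{MN}. Step 2 in the proof of Proposition \ref{KeyProp} is
the usual argument that derivations of the Weyl algebra are inner.

Section \ref{Prelim} fixes the notation and constructs $s^\natural$.
Section \ref{Der} contains the theorem, the counterexample and the
criterion for $\Lie_X$ to be quasi-inner. Section \ref{Mom} draws the
consequences for Lie algebra actions.

{\bf Conventions:} Functions and tensor fields are smooth and
complex-valued, and repeated indices are summed. The Poisson tensor
$\Lambda$ is fixed by $\Lambda^{ij}\omega_{kj}=\delta^i_k$. Brackets are
graded commutators with respect to the form degree.

\section{Preliminaries}\label{Prelim}

Locally, the elements of Fedosov's algebra $\W\otimes\Lambda$ are
formal series in $\nu$ and in the fibre coordinates $y^i$ of $TM$, with
differential forms as coefficients. Those of form degree $0$ make up
$\W$. The fibrewise Weyl product is
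\begin{equation}\label{Weyl}
a\circ b=\exp\Big(\frac\nu2\Lambda^{ij}
\frac{\partial}{\partial y^i}\frac{\partial}{\partial z^j}\Big)
a(y)\wedge b(z)\Big|_{z=y}.
\end{equation}
The degree in $y$ is the \emph{symmetric degree}. We call an element
\emph{even} or \emph{odd} if all its terms have even or odd symmetric
degree. The \emph{total degree} counts $y$ once and $\nu$ twice, and it
is additive under $\circ$. We write $a^{(k)}$ for the part of total
degree $k$, and $\W_k\otimes\Lambda$ for the elements of total degree
at least $k$. The operators
\[
\partial^i:=\inu\ad(y^i)=\Lambda^{ij}\frac{\partial}{\partial y^j}
\]
form a basis of the constant vector fields on each fibre. Hence the
central elements are those of symmetric degree $0$. An infinitesimally
symplectic endomorphism of $TM$ acts on $\W$ as $\inu\ad(q)$ for a
unique quadratic form $q$ in $y$.

Let $\sigma$ be the projection onto symmetric degree and form degree
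$0$, and let $\delta=\d x^i\wedge\partial/\partial y^i$. On terms of
symmetric degree $m$ and form degree $l$ let
$\delta^{-1}=\frac1{m+l}\,y^i\,i_{\partial/\partial x^i}$, with
$\delta^{-1}=0$ if $m+l=0$. Then
$\delta\delta^{-1}+\delta^{-1}\delta+\sigma=\mathrm{id}$. In
particular,
\begin{equation}\label{Hodge}
a=\delta^{-1}\delta a\qquad\text{for }a\in\W\text{ with }\sigma(a)=0 .
\end{equation}
A torsion free symplectic connection gives a graded derivation $\nabla$
of $\circ$ with $\nabla^2=-\inu\ad(R)$. Here the two-form $R$ is
quadratic in $y$ and is obtained by contracting the curvature with
$\omega$.

Throughout, $\Omega\in\nu Z^2_{\rm dR}(M)[[\nu]]$, and a
\emph{normalization} is an element $s\in\W_4$ without terms of
symmetric degree $0$ or $1$. These are the hypotheses of
\cite[Thm.~3.8]{MN}. We use Fedosov's theorems
\cite[Thms.~3.2, 3.3]{Fed94}, \cite[Thm.~5.3.3]{Fed96} in the following
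form. There is a unique $r\in\W_2\otimes\Lambda^1$ with
\begin{equation}\label{rEq}
\delta r=\nabla r-\inu r\circ r+R+\Omega,\qquad\delta^{-1}r=s .
\end{equation}
The graded derivation $\D=-\delta+\nabla-\inu\ad(r)$ has square zero.
For each $f\in\Cinf[[\nu]]$ there is a unique $\tau f\in\W$ with
$\D\tau f=0$ and $\sigma(\tau f)=f$. The map $\tau$ is local and
$\mathbb C[[\nu]]$-linear, and $\tau(f*g)=\tau f\circ\tau g$ defines a
star product $*$. For $f\in\Cinf$ one has
$\tau f\in f+\frac{\partial f}{\partial x^i}y^i+\W_2$.

From (\ref{rEq}) we get the recursion
\begin{equation}\label{rRec}
r=\delta s+\delta^{-1}\big(\nabla r-\inu r\circ r+R+\Omega\big).
\end{equation}
It shows that $r$ lies in $\W_3\otimes\Lambda^1$ and has no term of
symmetric degree $0$.

\begin{LEMMA}\label{TraceLem}
Let $h$ belong to a fibre of $\W$.
\begin{enumerate}
\item If $h$ is even, then $\sigma[a,h]=0$ for all $a$ in this fibre.
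\item If $\sigma[\ell^m,h]=0$ for all linear forms $\ell=c_iy^i$ and all
odd $m$, then $h$ is even.
\end{enumerate}
\end{LEMMA}
\begin{PROOF}
At $y=0$, the $m$th term of the exponential in (\ref{Weyl}) pairs the
parts of symmetric degree $m$ of the two factors. Exchanging the
factors multiplies it by $(-1)^m$. So only odd $m$ contribute to
$\sigma[a,h]$, which gives i.). For odd $m$ we find
$\sigma[\ell^m,h]=2(\nu/2)^m\,m!\,h_m(v)$, where $h_m$ is the part of
$h$ of symmetric degree $m$ and $v^j=c_i\Lambda^{ij}$. As $v$ is
arbitrary, ii.) follows.
\end{PROOF}

The rest of this section shows that the even part of $s$ is redundant.
It is not needed for the proof of (\ref{Claim}) when $s$ is odd.

\begin{PROPOSITION}\label{GaugeProp}
Let $h\in\W_4$ be even with $\sigma(h)=0$, and put
\[
A=\inu\ad(h),\qquad\rho(h)=\sum_{m\ge0}\frac{A^m\D h}{(m+1)!}.
\]
Then $s'=s+\delta^{-1}\rho(h)$ is a normalization, and
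$(\nabla,\Omega,s')$ yields the same star product as
$(\nabla,\Omega,s)$.
\end{PROPOSITION}
\begin{PROOF}
The derivation $A$ raises the total degree by at least $2$. So $e^{tA}$
is an automorphism of $\circ$, polynomial in $t$ in each degree. Put
$\rho_t=\int_0^te^{uA}\D h\,\d u\in\W_3\otimes\Lambda^1$, so that
$\rho_1=\rho(h)$. Since $[A,\D]=-\inu\ad(\D h)$, differentiation in $t$
shows
\[
\D_t:=e^{tA}\D e^{-tA}=\D-\inu\ad(\rho_t).
\]
Consequently
\[
\frac{\d}{\d t}\big(\D\rho_t-\inu\rho_t\circ\rho_t\big)
=\D_t\,e^{tA}\D h=e^{tA}\D^2h=0 .
\]
Thus $\D\rho_1=\inu\rho_1\circ\rho_1$, which says that $r+\rho_1$
solves the first equation in (\ref{rEq}).

Neither $\delta h$ nor $\nabla h$ has a term of symmetric degree $0$.
By Lemma \ref{TraceLem} i.), no commutator with $h$ has one either. So
$\rho_1$ has none, and $s'$ is a normalization. By uniqueness, $s'$
gives rise to $r'=r+\rho_1$ and $\D'=e^A\D e^{-A}$. The same lemma
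gives $\sigma e^A=\sigma$. Hence $\tau'=e^A\tau$ and
$f*'g=\sigma e^A(\tau f\circ\tau g)=f*g$.
\end{PROOF}

\begin{DEDUCTION}\label{OddDed}
For every $(\nabla,\Omega,s)$ there is an odd normalization
$s^\natural$, equal to $s$ if $s$ is odd, such that
$(\nabla,\Omega,s^\natural)$ yields the same star product.
\end{DEDUCTION}
\begin{PROOF}
By (\ref{Hodge}) we have $s'=s-h+\delta^{-1}N(h)$, where
\[
N(h)=\rho(h)+\delta h
=\nabla h-\inu[r,h]+\sum_{m\ge1}\frac{A^m\D h}{(m+1)!}.
\]
So $s'$ is odd if and only if $h$ is the even part of
$s+\delta^{-1}N(h)$. Changing $h$ by an element of $\W_k$ changes
$\delta^{-1}N(h)$ by an element of $\W_{k+1}$. Iteration from $h=0$
therefore converges to the unique even solution $h\in\W_4$ with
$\sigma(h)=0$. Let $s^\natural$ be the corresponding $s'$. If $s$ is
odd, the solution is $h=0$.
\end{PROOF}

\section{Lie Derivatives as Derivations of $*$}\label{Der}

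Let $X$ be a symplectic vector field. Its Lie derivative acts on the
tensor fields that make up $\W\otimes\Lambda$. It preserves all degrees
and commutes with $\delta$, $\delta^{-1}$ and $\sigma$. It is a
derivation of $\circ$ because $\Lie_X\Lambda=0$. If $\Lie_X\nabla=0$,
that is, if $X$ is affine, then $\Lie_X$ also commutes with $\nabla$
and annihilates $R$.

\begin{LEMMA}\label{bLem}
There is a one-form $T_X$, quadratic in $y$ and independent of $\nu$,
which vanishes if and only if $\Lie_X\nabla=0$, such that on $\W$
\[
[\D,\Lie_X]=\inu\ad(b),\qquad b:=T_X+\Lie_Xr .
\]
\end{LEMMA}
\begin{PROOF}
Inserting a vector field $Y$ into $[\nabla,\Lie_X]$ gives the operator
$[\nabla_Y,\Lie_X]+\nabla_{[X,Y]}$. This is the action on tensor fields
of the endomorphism $-(\Lie_X\nabla)_Y$ of $TM$. It annihilates
$\omega$, so it equals $\inu\ad(T_X(Y))$ for a unique quadratic form
$T_X(Y)$. Finally, $[\ad(r),\Lie_X]=-\ad(\Lie_Xr)$.
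\end{PROOF}

The next proposition is the main step.

\begin{PROPOSITION}\label{KeyProp}
If $\Lie_X$ is a derivation of $*$ and $\Lie_Xs$ is odd, then $b=0$.
\end{PROPOSITION}
\begin{PROOF}
The $\mathbb C[[\nu]]$-linear map $E=\Lie_X\tau-\tau\Lie_X$ satisfies
\begin{equation}\label{EEq}
\sigma(Ef)=0,\qquad\D Ef=\inu[b,\tau f],\qquad
E(f*g)=Ef\circ\tau g+\tau f\circ Eg .
\end{equation}
Assume $b\in\W_k\otimes\Lambda^1$, which is true for $k=2$. By
induction it suffices to show that $b^{(k)}$ vanishes at an arbitrary
point $p$. Choose $x^i\in\Cinf$ that are coordinates centred at $p$.

\emph{Step 1: the lowest order of $E$.} The second equation in
(\ref{EEq}) reads
\[
\delta Ef=\nabla Ef-\inu[r,Ef]+\inu[\tau f-f,b].
\]
The last term has total degree at least $k-1$, and $\nabla-\inu\ad(r)$
does not lower the total degree. Since $Ef=\delta^{-1}\delta Ef$ and
$\delta^{-1}$ raises the degree, $Ef\in\W_k$ for all $f$. From now on
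we evaluate everything at $p$, where $\tau x^i\in y^i+\W_2$. For
$e^i:=(Ex^i)^{(k)}$, the part of degree $k-1$ of the equation above is
\begin{equation}\label{eEq}
\delta e^i=\partial^ib^{(k)} .
\end{equation}

\emph{Step 2: the $e^i$ have a potential.} The commutator
$x^i*x^j-x^j*x^i$ is divisible by $\nu$. Its image under $E$, which is
$[Ex^i,\tau x^j]+[\tau x^i,Ex^j]$, therefore lies in $\W_{k+2}$. In
degree $k+1$ this says $\partial^ie^j=\partial^je^i$. The Poincar\'e
lemma for polynomials on $T_pM$ gives an $h$, homogeneous of total
degree $k+1$, with $\sigma(h)=0$ and $e^i=\partial^ih=\inu[y^i,h]$.

\emph{Step 3: $h$ is even.} Let $f=c_ix^i$ and $\ell=c_iy^i$ with
constants $c_i$. The $\circ$-powers of $\ell$ are its ordinary powers.
For the $m$th $*$-power of $f$, the Leibniz rule in (\ref{EEq}) gives
\[
\big(E(f^{*m})\big)^{(k+m-1)}
=\sum_{j=0}^{m-1}\ell^j\circ\inu[\ell,h]\circ\ell^{m-1-j}
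=\inu[\ell^m,h].
\]
As $\sigma E=0$, Lemma \ref{TraceLem} ii.) shows that $h$ is even.

\emph{Step 4: $h$ is odd.} By (\ref{eEq}), all $\partial^i$ annihilate
$b^{(k)}-\delta h$, so this difference has symmetric degree $0$.
Neither $b$ nor the odd element $\delta h$ has a term of that degree.
Hence $b^{(k)}=\delta h$, and by (\ref{Hodge})
\[
h=\delta^{-1}b^{(k)}=\big(\delta^{-1}T_X+\Lie_Xs\big)^{(k+1)} .
\]
Here $\delta^{-1}T_X$ is cubic in $y$ and $\Lie_Xs$ is odd, so $h$ is
odd. Thus $h=0$ and $b^{(k)}=0$.
\end{PROOF}

\begin{THEOREM}\label{Main}
Let $*$ be the Fedosov star product of $(\nabla,\Omega,s)$, where $s$ is
any normalization, and let $X$ be a symplectic vector field.
\begin{enumerate}
\item Suppose that $\Lie_Xs$ is odd, as is the case whenever $s$ is odd
or invariant. Then $\Lie_X$ is a derivation of $*$ if and only if
$\Lie_X\nabla=0$, $\Lie_X\Omega=0$ and $\Lie_Xs=0$.
\item In general, $\Lie_X$ is a derivation of $*$ if and only if
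$\Lie_X\nabla=0$, $\Lie_X\Omega=0$ and $\Lie_Xs^\natural=0$.
\end{enumerate}
\end{THEOREM}
\begin{PROOF}
For i.), let $\Lie_X$ be a derivation. By Proposition \ref{KeyProp},
$T_X+\Lie_Xr=0$. The first summand has total degree $2$ and the second
has degree at least $3$, so both vanish. Hence $\Lie_X\nabla=0$.
Applying $\Lie_X$ to the two equations (\ref{rEq}) now leaves
$\Lie_X\Omega=0$ and $\Lie_Xs=0$.

Conversely, let the three data be invariant. Then (\ref{rRec}) gives
$\Lie_Xr=\delta^{-1}(\nabla\Lie_Xr-\inu[r,\Lie_Xr])$. The operator on
the right raises the total degree, so $\Lie_Xr=0$. Thus $\Lie_X$
commutes with $\D$, and hence with $\tau$. Being a derivation of
$\circ$, it is then a derivation of $*$.

For ii.), apply i.) to $(\nabla,\Omega,s^\natural)$, using Deduction
\ref{OddDed}.
\end{PROOF}

The hypothesis in i.) cannot be dropped.

\begin{EXAMPLE}\label{Ex}\rm
Take $M=\mathbb R^2$ with $\omega=\d x^1\wedge\d x^2$, the standard
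flat connection, $\Omega=0$ and $s=0$. Then $r=0$ and $*$ is the Moyal
product. Let $h=x^1(y^1)^4$. The element
\[
\D h=\big((y^1)^4-4x^1(y^1)^3\big)\,\d x^1
\]
commutes with $h$, since neither involves $y^2$. So $\rho(h)=\D h$, and
by Proposition \ref{GaugeProp} the normalization
\[
s'=\delta^{-1}\D h=\tfrac15(y^1)^5-x^1(y^1)^4
\]
yields the Moyal product as well. It lies in $\W_4$ and has no part of
symmetric degree $1$. The symplectic vector field
$X=\partial/\partial x^1$ is a derivation of the Moyal product, but
$\Lie_Xs'=-(y^1)^4\neq0$. This contradicts (\ref{Claim}).
\end{EXAMPLE}

\begin{REMARK}\rm
The gap in \cite{MN} lies in the proof of Proposition 3.3 there. From
$\sigma[a,\tau f]=0$ for all $f$ it is concluded that $a$ is central.
But by Lemma \ref{TraceLem} i.) every even $a$ has this property.
Indeed, in Example \ref{Ex} we have
$[\D',\Lie_X]=-\frac4\nu\ad\big((y^1)^3\d x^1\big)\ne0$, contrary to
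that proposition.
\end{REMARK}

The criterion for $\Lie_X$ to be quasi-inner is derived in
\cite[Prop.~3.9]{MN} from (\ref{Claim}), so we check that it survives.
For $s=0$, its sufficiency is due to Kravchenko \cite{Kra} and its
necessity to Gutt and Rawnsley \cite[Thm.~6.2]{GR}. Here we do follow
the usual route through the Cartan formula \cite{Neu,MN,GR}, but we
shorten it by computing only the terms of symmetric degree $0$.

\begin{PROPOSITION}\label{InnProp}
Let $s$ be any normalization, let $\Lie_X$ be a derivation of $*$ and
let $f\in\Cinf[[\nu]]$. Then $\Lie_X=-\inu\ad_*(f)$ if and only if
$\d f=i_X(\omega+\Omega)$.
\end{PROPOSITION}
\begin{PROOF}
Replace $s$ by $s^\natural$. By Theorem \ref{Main} and its proof,
$\Lie_X$ then commutes with $\D$, and $i_X(\omega+\Omega)$ is closed.
Let $i_X$ act on the form part of $\W\otimes\Lambda$. Put
$\theta=X^k\omega_{ki}y^i$ and $\partial_X=X^j\partial/\partial y^j$,
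so that $[\delta,i_X]=\partial_X=-\inu\ad(\theta)$. The derivation
$\Lie_X-[\nabla,i_X]$ vanishes on scalar forms. On $\W$ it is
$\Lie_X-\nabla_X$, the action of an infinitesimally symplectic
endomorphism. So it equals $-\inu\ad(q)$ with $q$ quadratic, and
\begin{equation}\label{Cartan}
\Lie_X-[\D,i_X]=-\inu\ad(u),\qquad u=\theta+q-i_Xr,\qquad\sigma(u)=0 .
\end{equation}
The left side commutes with $\D$, so $\D u$ is central. Write $\equiv$
for equality of the parts of symmetric degree $0$. Then
$\D\theta\equiv-i_X\omega-\partial_Xr$, and $\D q\equiv0$ by Lemma
\ref{TraceLem} i.). Moreover, by (\ref{rEq}),
\[
\D i_Xr\equiv-\partial_Xr+i_X\big(\delta r+\inu r\circ r\big)
\equiv-\partial_Xr+i_X\Omega .
\]
Hence $\D u=-i_X(\omega+\Omega)$.

If $\d f=i_X(\omega+\Omega)$ on an open set, then $\tau f=f+u$ there.
Applying (\ref{Cartan}) to $\tau g$ and then $\sigma$ gives
$\Lie_Xg=-\inu\ad_*(f)g$ on this set. Conversely, let
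$\Lie_X=-\inu\ad_*(f)$, and let $f'$ be a primitive of
$i_X(\omega+\Omega)$ on a ball. Then $f-f'$ is $*$-central on the ball.
It is therefore constant, since otherwise its first non-constant
coefficient would Poisson commute with all functions.
\end{PROOF}

\section{Lie Algebra Actions and Quantum Momentum Mappings}\label{Mom}

Let $M$ be connected. Let $\xi\mapsto X_\xi$ be an anti-homomorphism
from a finite dimensional Lie algebra $\mathfrak g$ to the symplectic
vector fields, so that $\varrho(\xi)=-\Lie_{X_\xi}$ is a
representation. Following \cite{Xu}, we call $*$ \emph{$\mathfrak
g$-invariant} if every $\varrho(\xi)$ is a derivation. A \emph{quantum
Hamiltonian} is a linear map $J:\mathfrak g\to\Cinf[[\nu]]$ with
$\varrho(\xi)=\inu\ad_*(J(\xi))$. It is a \emph{quantum momentum
mapping} if also $\inu\ad_*(J(\xi))J(\eta)=J([\xi,\eta])$.

Part i.) below corrects \cite[Deduction~4.2]{MN}. Parts ii.) and iii.)
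are the existence criteria of \cite[Deduction~4.4, Prop.~4.8]{MN}, which
remain valid and follow from Proposition \ref{InnProp} as they do
there.

\begin{DEDUCTION}
Let $*$ be the Fedosov star product of $(\nabla,\Omega,s)$, where $s$ is
any normalization.
\begin{enumerate}
\item $*$ is $\mathfrak g$-invariant if and only if every $X_\xi$
preserves $\nabla$, $\Omega$ and $s^\natural$.
\item In this case a linear map $J$ is a quantum Hamiltonian if and only
if $\d J(\xi)=i_{X_\xi}(\omega+\Omega)$ for all $\xi$. So one exists if
and only if all these one-forms are exact.
\item For a quantum Hamiltonian $J$,
\[
\lambda(\xi,\eta)=(\omega+\Omega)(X_\xi,X_\eta)-J([\xi,\eta])
\]
is a two-cocycle with values in $\mathbb C[[\nu]]$. Its class in
$H^2(\mathfrak g,\mathbb C)[[\nu]]$ is independent of $J$, and it
vanishes if and only if a quantum momentum mapping exists.
\end{enumerate}
\end{DEDUCTION}
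\begin{PROOF}
Parts i.) and ii.) follow from Theorem \ref{Main} and Proposition
\ref{InnProp}. By ii.),
\[
\inu\ad_*(J(\xi))J(\eta)=-i_{X_\xi}\d J(\eta)
=(\omega+\Omega)(X_\xi,X_\eta),
\]
so $J$ is a quantum momentum mapping exactly when $\lambda=0$. Since
$\varrho$ is a representation, $\lambda(\xi,\eta)$ is $*$-central and
hence constant. The Jacobi identity makes $\lambda$ a cocycle. By ii.),
the quantum Hamiltonians are the maps $J+a$ with
$a:\mathfrak g\to\mathbb C[[\nu]]$ linear. Passing to $J+a$ adds the
coboundary $-a([\xi,\eta])$ to $\lambda$, which proves iii.).
\end{PROOF}

\section*{Outlook and further Questions}

\begin{enumerate}
\item When $s$ has an even part, $s^\natural$ is given only by a
recursion. A closed expression would make Theorem \ref{Main} ii.)
easier to apply.
\item Lemma \ref{TraceLem} depends on the Weyl ordering. For another
fibrewise product, such as the Wick product, the role of the even
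elements should be taken by those $h$ with $\sigma[a,h]=0$ for all $a$.
We have not worked out the corresponding normal form of $s$.
\end{enumerate}

\end{document}
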